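\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mt}{\mathcal{M}^{\mathrm{tight}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Cy}{\mathcal{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Fold}{\mathsf{Fold}}
\newcommand{\Pants}{\mathsf{Pants}}
\newcommand{\Cusps}{\mathsf{Cusps}}

\begin{document}
\title{A tree bijection for cusp-less hyperbolic surfaces of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tree bijections for hyperbolic surfaces have so far been confined to genus zero. We construct one for every genus and all positive boundary lengths. A surface of genus $g\geq1$ with a marked point on one boundary is encoded by at most $2g$ labeled plane trees attached to a cubic graph, and the Weil--Petersson measure becomes Lebesgue measure on an explicit domain. In genus zero no marked point is needed, and the domain is a finite union of polytopes.

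There are two steps. First we show that a tight pair of pants can be cut into two triangles and folded into a sphere with three cusps, preserving the measure. Then we prove a McShane identity for tight pairs of pants, which cuts a surface of any genus into such pieces.
\end{abstract}

\section{Introduction}

Mirzakhani's recursion \cite{Mir} computes the Weil--Petersson volumes $V_{g,n}(\bL)$ of the moduli spaces $\M_{g,n}(\bL)$ of hyperbolic surfaces with geodesic boundaries. A more recent line of work encodes the surface itself by a labeled tree, in such a way that the Weil--Petersson measure becomes Lebesgue measure on the labels. Budd and Curien \cite{BC} did this for punctured spheres. Budd, Meeusen and Zonneveld \cite{BMZ} allowed geodesic boundaries alongside at least one cusp, and Zonneveld \cite{Z} removed the need for a cusp.

These bijections are all planar. In \cite{Z} it is left open whether some variant can account for the volumes in higher genus, and whether there is a decomposition based on three boundaries instead of two. A related question was raised by Budd and Zonneveld \cite{BZ}. They proved algebraically that surfaces with tight boundaries obey a deformation of Mirzakhani's recursion, and they asked for a decomposition into tight pairs of pants behind it. In this paper we construct that decomposition and obtain a tree bijection in every genus. For $g\geq1$ it requires a marked point on one boundary, and its domain involves $2g-1$ explicit non-linear inequalities.

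Several ideas come from earlier work. Bouttier, Guitter and Miermont \cite{BGM} cut tight pairs of pants into triangles and diangles in the setting of maps, and our midpoints are the analogue of their equilibrium vertices. The use of a marked point to select a pair of pants is due to McShane \cite{McS} and Mirzakhani \cite{Mir}. For maps, a bijective recursion in the same spirit was given by Borot, Giacchetto and Merkens \cite{BGMe}. Our arguments on length-minimizing geodesics go back to Morse and Hedlund \cite{Hed}.

\subsection{Tight pairs of pants}

Let $X$ be a compact hyperbolic surface with labeled geodesic boundaries, some of which are declared to be \emph{holes}. Filling each hole with a disk gives a topological surface $S$. A closed geodesic of $X$ that is essential in $S$ is \emph{tight} if no curve of $X$ homotopic to it in $S$ is shorter. We write
\[
\Mt_{g,n}(\bL;\bK)\subset\M_{g,n+p}(\bL,\bK)
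\]
for the set of surfaces with $p$ holes of lengths $\bK$ whose other $n$ boundaries $\partial_1,\dots,\partial_n$ are tight, and $T_{g,n}(\bL;\bK)$ for its volume. The definition in \cite{BZ,Z} also excludes ties, which makes a difference only on a null set. An element of $\Mt_{0,3}$ is a \emph{tight pair of pants}.

Throughout, an \emph{isomorphism} of measure spaces, written $\cong$, is a measure-preserving bijection between subsets of full measure.

\subsubsection*{Trees and polytopes}

We use two known bijections. Both involve plane trees with labeled \emph{boundary} vertices and unlabeled \emph{inner} vertices of degree three. Each half-edge at an inner vertex carries a positive angle. The three angles at a vertex sum to $\pi$, and the angles on an edge sum to less than $\pi$. A boundary vertex of degree $k$ that represents a hole of length $K$ carries two $k$-tuples of positive numbers, each with sum $K/2$. For a fixed tree the labels form a polytope.
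\begin{enumerate}[label=(\Alph*)]
\item \cite[Theorem~1]{BMZ}. Let $\Y(\bK)$ be the union of the polytopes of all trees with one boundary vertex for each of the $p\geq0$ holes and two further marked leaves, equipped with $2^p$ times Lebesgue measure. Then $\M_{0,3+p}(0,0,0,\bK)\cong\Y(\bK)$.
\item \cite[Theorem~1]{Z}. A \emph{half-tight cylinder} is a planar surface with $p\geq1$ holes and two boundaries of lengths $\ell<L$, the first of which is tight. Let $\Cy(\ell,L;\bK)$ be the union of the polytopes of all trees with one boundary vertex for each hole, and one more boundary vertex whose two tuples have sums $(L-\ell)/2$ and $(L+\ell)/2$. Equipped with $2^{p-1}$ times Lebesgue measure, it is isomorphic to the moduli space of half-tight cylinders.
\end{enumerate}

On a sphere with three cusps, let $h_1,h_2,h_3$ be the horocycles of unit length and put
\[
D=\operatorname{dist}(h_1,h_2)-\operatorname{dist}(h_1,h_3).
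\]
By (A) this is a function on $\Y(\bK)$. Its distribution was computed in \cite{BMZ}. We also need the function
\begin{equation}\label{eq:G}
G(\ell,z)=\log\frac{e^{\ell/2}+e^{z/2}}{e^{-\ell/2}+e^{z/2}}=\frac12\int_{-\ell}^{\ell}\frac{\dd s}{1+e^{(z-s)/2}}\in(0,\ell).
\end{equation}

Our first result says that the same trees encode tight pairs of pants, whatever the boundary lengths.

\begin{theorem}\label{thm:fold}
For $\ell,x,y>0$, $\bK\in\R_{>0}^p$ and $\epsilon=\pm1$ there is an isomorphism
\[
\Fold_\epsilon:\Mt_{0,3}(\ell,x,y;\bK)\longrightarrow\M_{0,3+p}(0,0,0,\bK)\cong\Y(\bK),
\]
obtained by cutting along three length-minimizing spirals and regluing. The two spirals that approach $\partial_1$ delimit an open arc of $\partial_1$, called the \emph{gap} of the pair of pants $P$. Its length is
\[
G\big(\ell,\;x+\epsilon y+2D(\Fold_\epsilon P)\big).
\]
\end{theorem}

The sign $\epsilon$ fixes the direction of spiraling at the third boundary.

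Now let $X$ be any surface with tight boundaries and $\chi(S)<0$. An \emph{ordered pair of pants} is an isotopy class of pairs of pants in $S$, with embedded interior and essential boundary, bounded by $\partial_1$ and an ordered pair of curves $(\alpha,\beta)$. Replacing $\alpha$ and $\beta$ by tight geodesics, of lengths $x_P$ and $y_P$, gives a tight pair of pants $P\subset X$. We set $\epsilon_P=-1$ if $\beta$ is a boundary of $S$, and $\epsilon_P=+1$ otherwise.

\begin{theorem}\label{thm:mcshane}
Let $n\geq1$ and $2g-2+n>0$. For almost every $X\in\Mt_{g,n}(\bL;\bK)$, the gaps of the ordered pairs of pants are disjoint and cover $\partial_1$ up to a null set. In particular,
\[
L_1=\sum_P G\big(L_1,\;x_P+\epsilon_Py_P+2D(\Fold_{\epsilon_P}P)\big).
\]
\end{theorem}

Without holes we have $D=0$, and this is Mirzakhani's identity.

\subsection{General surfaces}

A \emph{scheme} of genus $g\geq1$ is a connected graph with $2g-1$ vertices of degree three and one unpaired half-edge, the \emph{root}, together with a cyclic order of the half-edges at each vertex. Loops and multiple edges are allowed.

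We order the vertices by a breadth-first search from the root. The half-edge through which a vertex is first reached is its \emph{entrance}, and the next two in cyclic order are its first and second \emph{exit}. The search always continues through the earliest exit that leads to a new vertex. The edges used by the search form a spanning tree, and the other $g$ edges are called \emph{closing}. We set $\epsilon_v=-1$ if the second exit of $v$ leads to a strictly earlier vertex, and $\epsilon_v=+1$ otherwise.

For $\bL\in\R_{>0}^n$, let $\mathcal S_{g,n}(\bL)$ be the set of all the following data.
\begin{enumerate}[label=(\arabic*)]
\item A scheme of genus $g$, and a partition of $\{2,\dots,n\}$ into a set $I_0$ and one set $I_v$ for each vertex. Empty sets are allowed.
\item If $I_0\neq\emptyset$, numbers $0<\ell<L_1$ and $0\leq r<L_1$, and a labeled tree in $\Cy(\ell,L_1;\bL_{I_0})$. If $I_0=\emptyset$ we put $\ell=L_1$.
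\item A labeled tree $\lambda_v\in\Y(\bL_{I_v})$ for each vertex.
\item A length $x_e>0$ for each edge, and a twist $0\leq\tau_e<x_e$ for each closing edge. The root has length $\ell$. We write $\ell_v,x_v,y_v$ for the lengths of the entrance and the two exits of $v$.
\item For each vertex, a number $t_v$ with
\begin{equation}\label{eq:adm}
0<t_v<G(\ell_v,z_v),\qquad z_v=x_v+\epsilon_vy_v+2D(\lambda_v).
\end{equation}
\end{enumerate}
We equip $\mathcal S_{g,n}(\bL)$ with the product of the measures on the trees and Lebesgue measure in $\ell,r,x_e,\tau_e,t_v$.

Let $\M^\bullet_{g,n}(\bL)$ be the space of \emph{rooted} surfaces, which have a marked point on $\partial_1$. Its measure is the Weil--Petersson measure times arc length, with total mass $L_1V_{g,n}(\bL)$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $\bL\in\R_{>0}^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
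\item For all $g\geq1$ and $n\geq1$, cutting along tight geodesics gives an isomorphism
\[
\M^\bullet_{g,n}(\bL)\cong\mathcal S_{g,n}(\bL).
\]
\item For $g=0$ and $n\geq3$, it gives an isomorphism with a finite union of polytopes,
\[
\M_{0,n}(\bL)\cong\bigsqcup_{I_0\sqcup I_1\sqcup I_2\sqcup I_3=\{4,\dots,n\}}\Y(\bL_{I_0})\times\mathcal B_1\times\mathcal B_2\times\mathcal B_3 .
\]
Here $\mathcal B_i$ is a point if $I_i=\emptyset$, and otherwise
\[
\mathcal B_i=\{(\ell,\tau,\lambda):0\leq\tau<\ell<L_i,\ \lambda\in\Cy(\ell,L_i;\bL_{I_i})\}.
\]
\end{enumerate}
\end{theorem}

Part (ii) treats three boundaries on the same footing, and does not need the hypothesis $L_1<L_2$ of \cite[Theorem~3]{Z}. In part (i) the number of parameters outside the trees is at most $6g-1$, however large $n$ is. For $n=1$ the trees are trivial and one recovers the bijective reading of Mirzakhani's recursion.

The inequalities \eqref{eq:adm} can be traded for a density. Substitute
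\[
t_v=\log\frac{e^{s_v/2}+e^{z_v/2}}{e^{-\ell_v/2}+e^{z_v/2}},\qquad -\ell_v<s_v<\ell_v .
\]
Then $\mathcal S_{g,n}(\bL)$ becomes a finite union of convex polyhedra, with density $\prod_v\big(2+2e^{(z_v-s_v)/2}\big)^{-1}$.

Theorem~\ref{thm:main} expresses the volumes in any genus through integrals over trees. Let $H(\ell,L;\bK)$ be the volume of $\Cy(\ell,L;\bK)$, and let
\[
\bar G(\ell,z;\bK)=\int_{\Y(\bK)}G(\ell,z+2D).
\]

\begin{corollary}\label{cor:vol}
For $g\geq1$ and $\bK\in\R_{>0}^p$,
\begin{align*}
\ell\,T_{g,1}(\ell;\bK)&=\sum_{\textup{schemes}}\ \sum_{(I_v)}\ \int\prod_e\dd x_e\prod_{e\textup{ closing}}x_e\ \prod_v\bar G(\ell_v,x_v+\epsilon_vy_v;\bK_{I_v}),\\
V_{g,1+p}(L,\bK)&=T_{g,1}(L;\bK)+\sum_{I\neq\emptyset}\int_0^L\ell\,H(\ell,L;\bK_I)\,T_{g,1}(\ell;\bK_{I^c})\dd\ell ,
\end{align*}
where $(I_v)$ runs over the partitions of the holes among the vertices, and $I$ over sets of holes.
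\end{corollary}

The second relation is already in \cite{BZ}. We will also recover the recursion of \cite[Theorem~2]{BZ}, which is not used in any of our proofs.

\subsection{Outline}
Section~\ref{sec:background} collects the classical results we need. Section~\ref{sec:lines} studies length-minimizing geodesics in a cover of $X$. Theorem~\ref{thm:fold} is proved in Section~\ref{sec:fold}, Theorem~\ref{thm:mcshane} in Section~\ref{sec:gaps}, and Theorem~\ref{thm:main} in Section~\ref{sec:general}. Section~\ref{sec:volumes} treats the volumes, and Section~\ref{sec:outlook} lists what remains open.

\section{Background}\label{sec:background}

We orient each boundary so that the surface lies on its right, and call this direction \emph{forward}.

\paragraph{Cutting along closed geodesics.}
In Fenchel--Nielsen coordinates the Weil--Petersson form is $\sum\dd\ell_i\wedge\dd\tau_i$ \cite{Wol}. Surfaces equipped with a system of disjoint simple closed geodesics form a countable-to-one cover of moduli space. On this cover the measure is the product of the Weil--Petersson measures of the pieces and a factor $\dd x\dd\tau$ for each curve \cite{Mir}.

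Rooted surfaces have no automorphisms, and neither do planar surfaces with at least three labeled boundaries. No symmetry factors will therefore appear. On each boundary of a planar piece we fix a measurably chosen \emph{reference point}, and we measure twists between reference points.

\paragraph{Shear coordinates.}
Take an ideal triangulation whose edges run into the cusps and spiral onto the geodesic boundaries. Mark on each side of each triangle the foot of the perpendicular from the opposite vertex. Place one end of an edge at $\infty$ in the upper half-plane. Its \emph{shear} is the logarithm of the height of the mark of the right triangle divided by that of the left triangle. We use the following facts \cite{FG}.

The sum of the shears around a vertex is $+L$ for forward spiraling onto a boundary of length $L$, $-L$ for backward spiraling, and $0$ for a cusp. The shears identify Teichm\"uller space with the affine space on which these sums are prescribed. The Weil--Petersson Poisson bracket of two shears is a universal constant times the signed number of triangle corners between the two edges.

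\paragraph{Simple geodesics.}
On a compact hyperbolic surface with geodesic boundary, the endpoints of the lifts of all complete simple geodesics form a set of Lebesgue measure zero. This is a theorem of Birman and Series \cite{BS}.

Next let $S$ be such a surface. Lift $\partial_1$ to the upward imaginary axis, so that its deck transformation $A$ is a dilation. A geodesic ray perpendicular to $\partial_1$ is then described by its endpoint $\xi\in\R_{>0}$. Consider an ordered pair of pants $P$ with boundaries $\partial_1,\alpha,\beta$. The lifts of $\alpha$ and $\beta$ that are joined to the imaginary axis by the seams of $P$ are half-circles, which alternate along $\R_{>0}$. Take such a lift $\tilde\alpha$, and the next lift $\tilde\beta$ to its right. Define $I_P=(\xi_-,\xi_+)$ as follows:
\begin{itemize}
\item $\xi_-$ is the right (backward) end of $\tilde\alpha$;
\item $\xi_+$ is the left (forward) end of $\tilde\beta$ if $\epsilon_P=+1$, and its right (backward) end if $\epsilon_P=-1$.
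\end{itemize}
The topological part of the McShane--Mirzakhani identity \cite{McS}, \cite[Section~4]{Mir} states:
\begin{equation}\label{eq:classical}
\parbox{0.85\textwidth}{\itshape The intervals $A^kI_P$ are pairwise disjoint. If $\xi$ lies in the complement $E\subset\R_{>0}$ of their union, then the perpendicular ray towards $\xi$ is infinite and simple in $S$.}
\end{equation}
When exactly one of $\alpha,\beta$ is a boundary of $S$, the two orderings give adjacent intervals, which together form the single gap used in \cite{Mir}. Note that a ray as in \eqref{eq:classical} cannot spiral onto $\partial_1$, since it would cross its own initial segment.

\section{Lines in the cover}\label{sec:lines}

Let $X$ be a surface with holes, and assume $\chi(S)<0$. Let $\tilde S$ be the universal cover of $S$, with deck group $\Gamma$. Let $\hat X\subset\tilde S$ be the preimage of $X$, with its path metric $d$.

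An auxiliary hyperbolic metric on $S$ with geodesic boundary identifies $\tilde S$ with a convex subset of the hyperbolic plane. If $\Lambda$ is the limit set, then $\tilde S\cup\Lambda$ is a closed disk. The inclusion $\hat X\to\tilde S$ is a quasi-isometry, so $\hat X$ is a proper Gromov hyperbolic space with boundary $\Lambda$.

A \emph{line} is an isometrically embedded copy of $\R$ in $\hat X$. It is a geodesic of the hyperbolic metric, and it either is a boundary component or avoids the boundary. The following facts are standard \cite[Chapter~III.H]{BH}. A line has two distinct ends in $\Lambda$, and any two distinct points of $\Lambda$ are joined by a line. Lines with a common end stay at bounded distance in that direction. A locally uniform limit of lines is a line, whose ends are the limits of the ends. We call two lines \emph{asymptotic} if their distance tends to zero in one direction.

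We will also need the case in which the boundaries of $S$ are cusps of $X$. We then give the auxiliary metric the same cusp neighborhoods, and all of the above remains true. A line that ends at a parabolic point eventually stays in a horoball, so it runs straight into the cusp. Two such lines with the same end are asymptotic.

\begin{lemma}\label{lem:cross}
Two distinct lines meet at most once. They are disjoint if they are asymptotic, or if their ends are four distinct points that do not interlace.
\end{lemma}
\begin{proof}
Distinct geodesics meet transversally. If two lines met twice, exchanging the segments between the meeting points would give a shortest path with a corner, which is impossible. If they meet exactly once and have four distinct ends, then these ends interlace on the boundary of the disk $\tilde S\cup\Lambda$.

Finally, suppose that $\sigma(0)=\sigma'(0)$ and $d(\sigma(t),\sigma'(t+c))\to0$ as $t\to\infty$. Comparing distances to $\sigma(0)$ gives $c=0$. Cutting the corner between $\sigma(-1)$ and $\sigma'(1)$ saves a length $\kappa>0$. Hence $d(\sigma(-1),\sigma(t))\leq t+1-\kappa+o(1)$, a contradiction.
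\end{proof}

\begin{lemma}\label{lem:tight}
Let $X$ be compact.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A closed geodesic that is essential in $S$ is tight if and only if its lifts are lines. This also holds when $S$ is an annulus.
\item Every essential simple class of $S$ has a tight representative. These representatives are simple, and they are disjoint for distinct disjoint classes. For almost every $X$ each such class has only one; we then call $X$ \emph{generic}.
\item Let $X$ be generic and let $\hat c$ be a lift of a tight simple curve. Every line that shares an end with $\hat c$ is asymptotic to $\hat c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $c$ have length $\ell$, and let $B\in\Gamma$ be its deck transformation, translating the lift $\hat c$. A closed curve of winding number $k$ in the annulus $\tilde S/\langle B\rangle$, in general position, splits at its double points into simple loops. At least $|k|$ of these have winding number $\pm1$. If $c$ is tight, it follows that $d(z,B^kz)\geq|k|\ell$ for all $z\in\hat X$. A shortcut between two points of $\hat c$ could be completed along $\hat c$ to contradict this. Conversely, if $\hat c$ is a line, then $d(z,Bz)\geq\lim_k d(z,B^kz)/k=\ell$ for all $z$.

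(ii) Shortest representatives exist by compactness. Lifts belonging to simple, mutually disjoint classes do not interlace, so simplicity and disjointness follow from (i) and Lemma~\ref{lem:cross}. Two tight representatives of one class are disjoint as well, because two $B$-invariant lines that meet do so infinitely often. Since $\chi(S)<0$, they are not both boundaries of $X$. Equality of their lengths is therefore a non-trivial linear condition in suitable Fenchel--Nielsen coordinates. There are countably many such conditions.

(iii) The length spectrum of $X$ is discrete. So there is $0<\kappa\leq1/3$ such that every other closed geodesic homotopic to $c$ in $S$ has length at least $\ell/(1-\kappa)$. Put $f=\min(1,\operatorname{dist}(\cdot,c)^2)$ on $X$, and multiply the length element by $1-\kappa f$.

We claim that $c$ is still shortest in its class. A curve in the class that is not homotopic to $c$ in $X$ has new length at least $\ell$, by the choice of $\kappa$. A curve that is homotopic to $c$ in $X$ lifts to the annular cover of $X$ with core $c$. At distance $\rho$ from the core, the projection onto the core contracts lengths by a factor at least $\cosh\rho$. Since $(1-\kappa\min(1,\rho^2))\cosh\rho\geq1$, the new length is again at least $\ell$. By the argument of (i), $\hat c$ is a line for the new metric too.

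Now let $\sigma$ be a line that stays within distance $C$ of $\hat c$ for $t\geq0$. The points $\sigma(0)$ and $\sigma(t)$ are within $C$ of two points of $\hat c$, which are at distance at least $t-2C$ in both metrics. So the new length of $\sigma|_{[0,t]}$ is at least $t-4C$, and $\kappa\int_0^\infty f(\sigma(t))\dd t\leq4C$. As $f$ is Lipschitz, $f(\sigma(t))\to0$. Thus $\sigma$ is asymptotic to a lift of $c$. That lift shares an end with $\hat c$, so it is $\hat c$.
\end{proof}

\begin{lemma}\label{lem:glue}
Consider disjoint simple geodesics of $X$ that are either closed and essential in $S$, or form an ideal triangulation of $S$. Their lifts cut $\hat X$ into pieces. These lifts are all lines of $\hat X$ if and only if each of them is a line for the path metric of both adjacent pieces. In that case every piece is isometrically embedded in $\hat X$.
\end{lemma}
\begin{proof}
A line of $\hat X$ contained in a piece is clearly a line of that piece. For the converse, note that each lift separates $\hat X$, so the pieces are arranged along a tree.

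Take a piecewise geodesic path between two points of a piece $Z$. At an arbitrarily small cost in length we may assume that, apart from its endpoints, it avoids the lifts of $\partial S$. It then visits finitely many pieces. If it leaves $Z$, let $Z'$ be a visited piece farthest from $Z$ in the tree. Each excursion into $Z'$ starts and ends on the same lift. We can replace it by a segment of that lift without increasing the length. Repeating this gives a path within $Z$. So $Z$ is isometrically embedded, and its sides are lines of $\hat X$.
\end{proof}

By Lemma~\ref{lem:tight}(i), it follows that disjoint simple curves are tight in $X$ exactly when they are tight in the pieces they cut out. In that case a curve inside a piece is tight in the piece exactly when it is tight in $X$. For closed curves such statements appear in \cite{BZ,BL,Z}.

\section{Folding a tight pair of pants}\label{sec:fold}

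\subsection{Triangles}

A \emph{triangle} is a hyperbolic surface with holes that becomes a disk when the holes are filled, and whose outer boundary consists of three complete geodesics, the \emph{sides}. Consecutive sides are asymptotic and form a \emph{spike}. One spike is distinguished as the \emph{apex}. The triangle is \emph{tight} if its sides are lines for its own path metric.

Each spike can be developed in the upper half-plane so that its two sides are vertical. There is a unique choice of a \emph{midpoint} on each side such that, for every spike, the two midpoints lie at the same height. Indeed, these conditions prescribe the three pairwise sums of three signed positions. We let $h(T)$ be the Euclidean width of the apex of $T$ divided by the height of its two midpoints.

When gluing triangles we measure shears between midpoints. Their sum around a vertex is the logarithm of the dilation factor of the holonomy, so it is again the signed boundary length.

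Let $\Q$ be the space of pairs of triangles $(T,T')$ that share between them $p$ labeled holes of lengths $\bK$. We glue such a pair in two ways.
\begin{itemize}
\item For $\Pants(T,T')$, glue the three sides of $T$ to those of $T'$ to get a sphere with three vertices, the two apexes meeting at vertex $1$. With the apex of $T$ at $\infty$, its left side leads to vertex $2$ and its right side to vertex $3$. Choose the shears so that
\begin{equation}\label{eq:shears}
s_{12}+s_{13}=\ell,\qquad s_{12}+s_{23}=-x,\qquad s_{13}+s_{23}=\epsilon y .
\end{equation}
The completion lies in $\M_{0,3+p}(\ell,x,y,\bK)$.
\item For $\Cusps(T,T')$, fold each triangle by gluing the two sides at its apex to each other, and glue the two remaining sides together. Take all three shears zero. The result lies in $\M_{0,3+p}(0,0,0,\bK)$. The apex of $T'$ becomes cusp $2$, the apex of $T$ becomes cusp $3$, and the other four spikes form cusp $1$.
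\end{itemize}
In both cases the shears are the only ones that produce the prescribed signed boundary lengths.

\begin{lemma}\label{lem:sympl}
The maps $\Pants$ and $\Cusps$ are local diffeomorphisms, and they pull the Weil--Petersson form back to the same form on $\Q$.
\end{lemma}
\begin{proof}
Choose ideal triangulations of $T$ and $T'$, with vertices at the spikes and the holes. The shears of the inner edges, subject to one linear condition for each hole, are local coordinates on $\Q$.

After either gluing, the inner edges and the three sides triangulate the surface. The three equations that fix the signed lengths at vertices $1,2,3$ determine the shear coordinates of the sides as affine functions of the inner shears. So the inner shears are also coordinates on both Teichm\"uller spaces. The Poisson bracket of two inner shears counts corners that lie inside $T$ or $T'$, and therefore does not depend on the gluing.
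\end{proof}

We give $\Q$ the corresponding measure, and write $\Q^{\mathrm{tight}}$ for the set of pairs of tight triangles.

\begin{lemma}\label{lem:tri}
The maps $\Pants$ and $\Cusps$ restrict to isomorphisms from $\Q^{\mathrm{tight}}$ onto $\Mt_{0,3}(\ell,x,y;\bK)$ and $\M_{0,3+p}(0,0,0,\bK)$ respectively.
\end{lemma}
\begin{proof}
In each case the gluing pattern and the directions of spiraling specify one ideal triangulation of $S$ up to isotopy. By Lemma~\ref{lem:glue}, the tight pairs that glue to a surface $X$ correspond to the realizations of this triangulation by geodesics whose lifts are lines.

\emph{The image.} In $\Pants(T,T')$, each lift of one of the three boundaries is a limit of lifts of a side spiraling onto it. If $T$ and $T'$ are tight, it is thus a line, and the boundary is tight by Lemma~\ref{lem:tight}(i).

\emph{Existence.} Let $X$ be a generic tight pair of pants, or any surface with three cusps. For each of the three edges, pick a lift, join its two ends by a line, and take all $\Gamma$-translates of this line. Two of the resulting lines either have four distinct ends that do not interlace, or share an end. In the second case they are asymptotic, by Lemma~\ref{lem:tight}(iii) or because they run into the same cusp. By Lemma~\ref{lem:cross} they are pairwise disjoint, so they realize the triangulation.

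\emph{Uniqueness.} Suppose that a line $\sigma'$ has the same ends as a side $\sigma\neq\sigma'$. By the same argument it is disjoint from all lifts of the sides, so it lies in one of the two triangles. There it bounds a bigon together with $\sigma$. The bigon contains a hole, as the hyperbolic plane has no geodesic bigons. Since both are lines, $\sigma$ and $\sigma'$ have the same length between horocycles at the two spikes.

Let $\gamma$ be the simple geodesic in the bigon that runs from one spike to itself around all holes of the bigon. Use a triangulation that contains $\sigma'$ and $\gamma$. Changing the shear of $\gamma$ by $t$ preserves the lengths of the holes. In the ideal triangle with sides $\sigma,\sigma',\gamma$, it moves the horocycle at one end of $\gamma$ inwards by $t$ relative to the region enclosed by $\gamma$, and the one at the other end outwards by $t$. The difference between the lengths of $\sigma$ and $\sigma'$ thus changes by $\pm2t$. By Fubini's theorem it vanishes only on a null set of $\Q$, and there are countably many isotopy classes for $\sigma'$.

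So almost every surface in the target comes from exactly one tight pair. Lemma~\ref{lem:sympl} shows that the measure is preserved.
\end{proof}

\subsection{The gap}

Lift $\partial_1$ to the upward imaginary axis in the universal cover of $X$. A geodesic that spirals forward onto $\partial_1$ lifts to a vertical line $\operatorname{Re}z=e^u$. We call $u$ its \emph{position}, and identify $u$ modulo the length of $\partial_1$ with the point $ie^u$ of $\partial_1$. The \emph{gap} of $\Pants(T,T')$ is the open arc swept out by the positions of the vertical lines in the apex of $T$.

\begin{proof}[Proof of Theorem~\ref{thm:fold}]
By Lemma~\ref{lem:tri}, $\Fold_\epsilon=\Cusps\circ\Pants^{-1}$ is an isomorphism. It remains to compute the length of the gap. Write $h=h(T)$ and $h'=h(T')$.

Let the apex of $T$ lie between the vertical lines at $c_0$ and $c_1$. The apex of $T'$ then lies between $c_1$ and $e^\ell c_0$. Its midpoints are higher than those of $T$ by a factor $e^{s_{13}}$, and $2s_{13}=\ell+x+\epsilon y$ by \eqref{eq:shears}. Hence
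\[
\frac{e^\ell c_0-c_1}{c_1-c_0}=e^{s_{13}}\,\frac{h'}{h}=e^{(\ell+z)/2},\qquad z=x+\epsilon y+2\log\frac{h'}{h}.
\]
Solving for $c_1/c_0$ gives $\log(c_1/c_0)=G(\ell,z)$.

Now consider $\Cusps(T,T')$. The unit horocycle $h_2$ crosses the folded side of $T'$ at signed distance $\log h'$ from its midpoint, measured towards the apex. Likewise $h_3$ crosses the folded side of $T$ at signed distance $\log h$. As all shears vanish, $h_1$ is at the same signed distance from both midpoints. So the lengths of the two folded sides between the unit horocycles differ by $\log(h'/h)$.

These lengths are the distances that appear in $D$. Indeed, a shortest path from $h_1$ to $h_2$ is simple, and $S$ has only one class of simple arcs between two given cusps. The folded side is shortest in this class because it lifts to a line. The same holds for $h_3$. Therefore $D=\log(h'/h)$.
\end{proof}

\section{The gaps fill the boundary}\label{sec:gaps}

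Let $X$ have tight boundaries. We apply \eqref{eq:classical} to the auxiliary metric on $S$. Then $E\subset\Lambda$, and $\infty\in\Lambda$ is the forward end of a fixed lift of $\partial_1$. For generic $X$, every line that ends at $\infty$ spirals onto $\partial_1$ by Lemma~\ref{lem:tight}(iii), so it has a position $u\in\R$.

We will transport $E$ to $\partial_1$ along lines. Two different lines towards the same point of $E$ would enclose an arc of $\partial_1$ that belongs to no gap. Since $E$ is in general uncountable, ruling this out needs a further argument.

\begin{lemma}\label{lem:unique}
For almost every $X\in\Mt_{g,n}(\bL;\bK)$ the following holds. Each $\xi\in E$ is joined to $\infty$ by exactly one line, and this line projects to a simple geodesic of $X$.
\end{lemma}
\begin{proof}
Assume that $X$ is generic.

\emph{Step 1: simplicity.} Let $\sigma,\sigma'$ be lines from $\infty$ to $\xi\in E$, possibly equal, and let $B\in\Gamma\setminus\{1\}$. The perpendicular ray towards $\xi$ is simple and does not return to $\partial_1$. So the pairs $\{\infty,\xi\}$ and $\{B\infty,B\xi\}$ do not interlace. The ray does not spiral onto $\partial_1$, so $B\infty\neq\xi$ and $B\xi\neq\infty$. The two pairs are not equal, because the stabilizer of $\infty$ is $\langle A\rangle$, which acts freely on $\R_{>0}$.

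If the pairs share a point, then $B\infty=\infty$ or $B\xi=\xi$. In the latter case the ray spirals onto a simple closed geodesic of $S$. Either way the shared point is an end of a lift of a tight simple curve, and $\sigma$ and $B\sigma'$ are asymptotic by Lemma~\ref{lem:tight}(iii). By Lemma~\ref{lem:cross}, $\sigma$ and $B\sigma'$ are disjoint in all cases. In particular $\sigma$ projects to a simple geodesic.

\emph{Step 2: two lines bound an embedded bigon.} Suppose $\sigma\neq\sigma'$. They are asymptotic at $\infty$, hence disjoint, and they bound a strip $\Omega\subset\hat X$. A translate of $\sigma$ or $\sigma'$ that entered $\Omega$ would be contained in it by Step 1. It would then have ends $\infty$ and $\xi$, which is impossible. So $\Omega$ is disjoint from its translates and embeds in $X$.

Thus $\Omega$ has finite area and finitely many holes, and $\sigma$ and $\sigma'$ are asymptotic at $\xi$ as well. As in Lemma~\ref{lem:tri}, the bigon $\Omega$ contains a hole, and its two sides have equal length between horocycles at its spikes.

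\emph{Step 3: a curve that $\sigma$ crosses once.} A simple geodesic that accumulates on $\partial_1$ spirals onto it. The ends of $\sigma$ and $\sigma'$ at $\xi$ do not. So there is a thin collar of $\partial_1$ that each of them leaves once and never re-enters. Attach to this collar a disk in the interior of $\Omega$ that contains all holes of $\Omega$. This gives a subsurface $N$, bounded by $\partial_1$, these holes, and a curve $\delta$ that $\sigma$ crosses once.

The curve $\delta$ is not peripheral in $X$, since $N$ has a hole and $\chi(S)<0$. Replace $\delta$ by its geodesic representative, which creates no new crossings. Then $\sigma$ still crosses $\delta$ exactly once, for otherwise it would stay in $N$ and both its ends would be ends of the same lift of $\partial_1$.

\emph{Step 4: the length condition.} Pass to the universal cover of $X$, with $\partial_1$ lifted to the imaginary axis. Let $\tilde N$ be the lift of $N$ adjacent to this axis. The spike of $\Omega$ at $\partial_1$ lifts to the region between two vertical lines, which end at points $z$ and $z'$ and lift $\sigma$ and $\sigma'$. The first of them crosses exactly one lift $\tilde\delta$ of $\delta$.

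Let $\phi$ be the deck transformation of the loop that runs out along one side of $\Omega$, crosses the far spike and returns along the other side, oriented so that $\phi(z)=z'$. It preserves $\tilde N$. It does not fix $\infty$, because it is non-trivial in $X$ but trivial in $S$. It maps a horoball at $z$ to a horoball at $z'$ whose Euclidean diameter is $|\phi'(z)|$ times as large. Equality of the two lengths therefore says that
\begin{equation}\label{eq:isom}
|\phi'(z)|=1 .
\end{equation}
For a given $\phi$, this equation has two real solutions.

\emph{Step 5: twisting.} There are countably many topological choices for $\delta$, $\tilde\delta$ and $\phi$. Fix one, and let $X_t$ be obtained from a marked surface $X_0$ by a twist of length $t$ along $\delta$. Normalize the universal covers so that $\tilde N$ does not move. Then $\tilde\delta$, $\phi$ and the two solutions of \eqref{eq:isom} do not depend on $t$.

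Let $F_t$ be the set of endpoints of those geodesics from $\infty$ that project to complete simple geodesics of $X_t$ and cross $\tilde\delta$ but no other lift of $\delta$. These conditions are topological, and the twist translates the lift of $X_0\setminus N$ behind $\tilde\delta$ rigidly. Hence $F_t$ is the image of $F_0$ under the translation by $t$ along $\tilde\delta$.

The set $F_0$ is null by the Birman--Series theorem. So a fixed point $z$ lies in $F_t$ only for a null set of $t$. By Steps 3 and 4, a bigon with the chosen topological data requires a solution of \eqref{eq:isom} to lie in $F_t$. By Fubini's theorem in Fenchel--Nielsen coordinates, this happens only on a null set of surfaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mcshane}]
Let $X$ be generic and as in Lemma~\ref{lem:unique}. The measure factorizes when we cut out a pair of pants, so we may also assume that each of the countably many ordered pairs of pants lies in the domain of $\Fold$.

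For $\xi\in E$, let $u(\xi)$ be the position of the line from $\infty$ to $\xi$. We have $u(A\xi)=u(\xi)+L_1$. These lines are pairwise disjoint, being asymptotic at $\infty$, so $u$ is strictly increasing. It is also continuous. Indeed, if $\xi_k\to\xi$ in $E$, then $u(\xi_k)$ is bounded by monotonicity. Any limit point is the position of a line from $\infty$ to $\xi$, and hence equals $u(\xi)$.

Since $E$ is closed in $\R_{>0}$, it follows that the components of $\R\setminus u(E)$ are the intervals $(u(\xi_-),u(\xi_+))$, where $(\xi_-,\xi_+)$ runs over the components $A^kI_P$ of $\R_{>0}\setminus E$.

The points $\infty,\xi_-,\xi_+$ are the vertices of a lift of the triangle $T$ of $P$, because the directions in the definition of $I_P$ match the signs in \eqref{eq:shears}. The sides of $T$ are lines of $\hat X$ by Lemma~\ref{lem:glue}. So $(u(\xi_-),u(\xi_+))$ is a lift of the gap of $P$.

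The gaps are therefore disjoint, and their complement in $\partial_1$ is the image of $u(E)$. This set consists of positions of simple geodesics of $X$, so it is null by the Birman--Series theorem. The identity now follows from Theorem~\ref{thm:fold}.
\end{proof}

\section{General surfaces}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with (ii). Declare $\partial_4,\dots,\partial_n$ to be holes. By Lemma~\ref{lem:tight}, almost every surface has a unique tight curve homotopic to each of $\partial_1,\partial_2,\partial_3$, and these curves are simple and disjoint. Either the $i$th curve is $\partial_i$, or it has length $\ell_i<L_i$ and cuts off a half-tight cylinder with a non-empty set of holes $I_i$. What remains is a tight pair of pants.

Conversely, by Lemma~\ref{lem:glue}, gluing such pieces with arbitrary twists gives a surface in which the gluing curves are tight. The measure factorizes, with a factor $\dd\ell_i\dd\tau_i$ for each cylinder. Applying (B) to the cylinders and Theorem~\ref{thm:fold} with $\epsilon=+1$ to the pair of pants proves (ii). Each $\mathcal B_i$ is a finite union of polytopes, since the conditions in (B) are affine in $\ell$.

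For (i), declare $\partial_2,\dots,\partial_n$ to be holes. As above, $\partial_1$ is either tight or we cut off a half-tight cylinder. In the latter case, let $r$ be the position of the root relative to the reference point on $\partial_1$. The reference point on the other end of the cylinder then serves as a root for the rest of the surface, and its position is the twist. This accounts for item (2) and leaves a rooted surface with one tight boundary of length $\ell$.

A \emph{decomposition} of such a surface is a pants decomposition of $S$ by tight curves, together with a cyclic order of the three boundaries of each pair of pants. Its dual graph is a scheme. The entrance of each pair of pants $P_v$ carries an \emph{incoming mark}. For the first vertex this is the root. For any other vertex it is the reference point of the exit through which the search arrives.

We regard the entrance and the two exits as the first, second and third boundary of $P_v$, and use $\epsilon_v$ to define its gap. Let $t_v\in[0,\ell_v)$ be the position of the incoming mark, measured forward from the start of the gap. These numbers describe the position of the root and the twists on the edges of the spanning tree.

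By Lemma~\ref{lem:glue}, any lengths, twists and tight pairs of pants glue to a surface with a decomposition. So by Theorem~\ref{thm:fold}, the rooted surfaces with a decomposition are parametrized, up to null sets, by the data (1), (3), (4) and arbitrary $t_v\in[0,\ell_v)$. The measure on these data is the product measure, and the map that forgets the decomposition is countable-to-one and locally measure-preserving.

Call a decomposition \emph{admissible} if every incoming mark lies in the corresponding gap. By Theorem~\ref{thm:fold} this is exactly condition \eqref{eq:adm}. It remains to show that almost every rooted surface has exactly one admissible decomposition.

We show by induction on $k$ that almost every rooted surface has exactly one admissible choice of the first $k$ pairs of pants. For $k=1$ this is Theorem~\ref{thm:mcshane}. Suppose that $k<2g-1$ pairs of pants have been chosen. They determine the next exit in the search. Let $U$ be the component of the unexplored part of the surface behind this exit.

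By Lemma~\ref{lem:glue}, the boundaries of $U$ are tight, and a curve in $U$ is tight in $U$ exactly when it is tight in the whole surface. The next pair of pants must thus be an ordered pair of pants of $U$. Its second exit leads to an earlier vertex exactly when that exit is a boundary of $U$, so the signs $\epsilon_v$ and $\epsilon_P$ agree.

On the space of surfaces with $k$ chosen pairs of pants the measure factorizes, and the twist at the next exit is the position of the incoming mark on $U$. So Theorem~\ref{thm:mcshane} applies to $U$: outside a null set, the mark lies in the gap of exactly one ordered pair of pants. This null set projects to a null set of rooted surfaces, which completes the induction.
\end{proof}

\section{Computing volumes}\label{sec:volumes}

\begin{proof}[Proof of Corollary~\ref{cor:vol}]
Integrate over the part of $\mathcal S_{g,n}$ with $I_0=\emptyset$, which corresponds to a tight first boundary. Each $\tau_e$ contributes a factor $x_e$, and each pair $(\lambda_v,t_v)$ contributes a factor $\bar G$. This gives the first formula. If $I_0\neq\emptyset$, the parameter $r$ contributes a factor $L$ and the cylinder contributes $H(\ell,L;\bK_{I_0})$. Summing over $I_0$ and dividing by $L$ gives the second formula.
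\end{proof}

\subsection{The recursion for tight surfaces}

Removing only one pair of pants gives a recursion. Write $*$ for the product of two functions of the holes, summed over all ways of distributing the holes between them, and set $T_{0,1}=T_{0,2}=0$. For $(g,n)\neq(0,3),(1,1)$, integrating Theorem~\ref{thm:mcshane} gives
\begin{align}\label{eq:rec}
L_1T_{g,n}(\bL)={}&\int_0^\infty\!\!\int_0^\infty xy\,\bar G(L_1,x+y)*\Big[T_{g-1,n+1}(x,y,L_2,\dots,L_n)\nonumber\\
&\qquad+\sum_{\substack{g_1+g_2=g\\J_1\sqcup J_2=\{2,\dots,n\}}}T_{g_1,1+|J_1|}(x,\bL_{J_1})*T_{g_2,1+|J_2|}(y,\bL_{J_2})\Big]\dd x\dd y\nonumber\\
&+\sum_{j=2}^n\int_0^\infty x\,\big[\bar G(L_1,x+L_j)+\bar G(L_1,x-L_j)\big]*T_{g,n-1}(x,\bL_{\{2,\dots,n\}\setminus\{j\}})\dd x .
\end{align}
The two terms in the last line are the two orderings of a pair of pants bounded by $\partial_1$ and $\partial_j$.

To pass to generating functions, give a hole of length $K$ the weight $\dd\mu(K)$, so that $*$ becomes the ordinary product. As in \cite{BZ}, let $R=\int\dd\mu+O(\mu^2)$ be the formal solution of $Z(R)=0$, where
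\[
Z(r)=\frac{\sqrt r}{\sqrt2\,\pi}J_1(2\pi\sqrt{2r})-\int I_0(K\sqrt{2r})\dd\mu(K),
\]
and put $M_k=Z^{(k+1)}(R)$ and $\eta(u)=\sum_{k\geq0}M_ku^{2k}/(2k+1)!!$. Write
\[
\langle f\rangle=\sum_{p\geq0}\frac1{p!}\int\dd\mu(K_1)\cdots\dd\mu(K_p)\int_{\Y(\bK)}f .
\]
The three-point function of \cite[Theorem~5]{BMZ}, proved there by means of the trees, is
\begin{equation}\label{eq:three}
\langle e^{2uD}\rangle=\frac{\sin2\pi u}{2\pi u\,\eta(u)} .
\end{equation}
Mirzakhani's kernel is $2\,\partial_\ell G$. So the kernel in \eqref{eq:rec} is her kernel convolved with the measure whose Laplace transform is \eqref{eq:three}. This is the recursion of \cite[Theorem~2]{BZ}, now with a bijective proof.

\subsection{Genus zero and one}

For $g=0$, the central tree in Theorem~\ref{thm:main}(ii) has generating function $\langle1\rangle=1/M_0$. By \cite[Theorem~2]{Z}, the generating function of $\mathcal B_i$ is
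\[
1+\int_0^{L_i}\ell\sum_{k\geq0}\frac{2^{-k}R^{k+1}(L_i^2-\ell^2)^k}{k!\,(k+1)!}\dd\ell=I_0(L_i\sqrt{2R}).
\]
Planar surfaces with three distinguished boundaries thus have generating function $M_0^{-1}\prod_{i=1}^3I_0(L_i\sqrt{2R})$. This known formula appears here without cancellations between trees.

For $g=1$ there is one scheme, a single vertex with a loop. Let $\zeta$ be an independent random variable with $\mathbb P(\zeta>z)=1/(1+e^{z/2})$, so that $\mathbb E\,e^{u\zeta}=2\pi u/\sin2\pi u$. Put $W=\zeta-2D$. It is symmetric, and $\langle\mathbb E\,e^{uW}\rangle=1/\eta(u)$ by \eqref{eq:three}. Using \eqref{eq:G},
\[
\ell\,T_{1,1}(\ell)=\int_0^\infty x\,\langle G(\ell,2x+2D)\rangle\dd x=\frac1{32}\int_{-\ell}^{\ell}\big\langle\mathbb E\,(W+s)^2\big\rangle\dd s=\ell\left(\frac{\ell^2}{48M_0}-\frac{M_1}{24M_0^2}\right),
\]
in agreement with \cite{BZ}. For $\mu=0$ we have $M_0=1$ and $M_1=-2\pi^2$, which gives $V_{1,1}(\ell)=(\ell^2+4\pi^2)/48$.

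\section{Outlook}\label{sec:outlook}

The closest analogue of the planar bijections would identify the unrooted moduli space, in every genus, with a finite union of polytopes carrying a constant density. We have neither obtained nor ruled out such a statement. For $g\geq1$ our construction uses a root, and it gives either a constant density or a polyhedral domain, but not both at once.

We have only treated positive boundary lengths. Cone points seem natural candidates for holes, since shortest paths avoid cone points of angle less than $2\pi$. This would require versions of (A) and (B) with cone points.

Finally, the trees of a scheme interact with the other parameters only through the numbers $D(\lambda_v)$. Can this be used to extend the scaling limit of \cite{BC} to surfaces of fixed positive genus?

\end{document}
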